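\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=35truemm,right=35truemm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\lift}[1]{\underline{#1}}

\begin{document}

\title{Curvature of Deligne complexes for Artin monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Artin groups for which the Deligne complex of the positive monoid is a $\CAT(0)$ space, locally isometrically embedded in the Deligne complex of the group, when both carry the Moussong metric. This happens precisely when the Coxeter diagram has no subdiagram of type $A_3$, $B_3$ or $H_3$. We also show that the monoid analogue of the Charney--Davis conjecture is false: the monoid complex is not $\CAT(0)$ as soon as the diagram contains $A_5$. There are three corollaries: (1) a class of monoid complexes that are $\CAT(0)$ without being convex, (2) the failure of the $\CAT(0)$ property for braid monoids on six or more strands, and (3) the non-convexity of Garside intervals.
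\end{abstract}

\maketitle

\section{Introduction}

This paper studies how the positive monoid of an Artin group sits inside the Deligne complex, for the metric that is expected to make this complex non-positively curved. The positive results come from a normal form computation in rank two. The negative results all come from one construction, which glues pieces of apartments along full twists in order to produce short paths between positive points.

\subsection{Two metrics}
Let $A$ be the Artin group of a finite Coxeter diagram $\Gamma$, and let $A^+$ be its positive monoid. The Deligne complex $D$ of Charney--Davis \cite{CD} is a union of translates $gK$ of a fundamental domain, indexed by $g\in A$, and it has two standard piecewise Euclidean metrics. The cubical metric is $\CAT(0)$ exactly when $A$ has type FC. The Moussong metric is conjectured in \cite{CD} to be $\CAT(0)$ for every $A$. This is known for locally reducible groups \cite{C00}, and in types $A_3$ \cite{C04} and $B_3$ \cite{GH}; see \cite{PP} for recent work on braid groups. Its best known consequence, the $K(\pi,1)$-conjecture, was recently proved by other means \cite{OAI}.

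Boyd, Charney and Morris-Wright \cite{BCM} introduced a Deligne complex for the monoid, and identified it with the subcomplex
\[
D^+=\bigcup_{a\in A^+}aK\ \subseteq\ D.
\]
They proved that $D^+$ is always contractible, and that for the cubical metric the inclusion is always a local isometric embedding. In type FC it follows that $D^+$ is convex and $\CAT(0)$. Outside type FC the cubical metric on $D$ is not $\CAT(0)$, so extending this theorem to all Artin groups means passing to the Moussong metric. This leaves two questions: is $D^+$ convex for the Moussong metric, and if not, is it at least $\CAT(0)$ in its own path metric?

\subsection{Main results}
In general both answers are negative. From here on $D$ carries the Moussong metric, and $D^+$ the induced path metric. Our first result says exactly how far the convexity theorem extends.

\begin{thm}[\ref{convex main}]\label{convex intro}
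The following are equivalent.
\begin{enumerate}
\item $\Gamma$ has no subdiagram of type $A_3$, $B_3$ or $H_3$.
\item $D$ is $\CAT(0)$, and $D^+$ is convex in $D$.
\item Every local geodesic of $D$ with endpoints in $D^+$ is contained in $D^+$.
\item $D^+$ is $\CAT(0)$, and $D^+\to D$ is a local isometric embedding.
\end{enumerate}
Moreover, if $\Gamma$ has a subdiagram of type $A_3$ or $B_3$, then $D^+\to D$ is not a local isometric embedding.
\end{thm}

The obstruction is a local geodesic that cuts a corner of $D^+$. In type $A_5$ there is room for two commuting copies of this corner, and together they obstruct non-positive curvature of $D^+$ itself.

\begin{thm}[\ref{CAT main}]\label{CAT intro}
If $\Gamma$ has a subdiagram of type $A_5$, then $D^+$ is not $\CAT(0)$, even locally.
\end{thm}

Neither theorem assumes the Charney--Davis conjecture, and neither contradicts it. In spherical type $D$ is an increasing union of translates of $D^+$, and Theorem~\ref{CAT intro} shows that the conjecture cannot be proved by checking it on each of these translates.

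\subsection{Corollaries}
Convexity and non-positive curvature do not fail at the same point.

\begin{cor}[\ref{rank three cor}]
Suppose that every connected spherical subdiagram of $\Gamma$ has rank at most two, or has type $A_3$ or $B_3$. Then $D^+$ is $\CAT(0)$. It is convex in $D$ if and only if neither $A_3$ nor $B_3$ occurs.
\end{cor}

Braid groups have type FC, so their monoid complexes are convex and $\CAT(0)$ for the cubical metric. The Moussong metric behaves differently.

\begin{cor}[\ref{braid cor}]
For the braid monoid on $n$ strands, $D^+\to D$ is a local isometric embedding if and only if $n\leq 3$. The complex $D^+$ is $\CAT(0)$ for $n\leq 4$, and is not $\CAT(0)$ for $n\geq 6$.
\end{cor}

Lastly, we show in Corollary~\ref{interval cor} that the chambers indexed by an interval in the Garside order need not form a convex set.

We do not obtain a full classification of the diagrams for which $D^+$ is $\CAT(0)$. The cases left open are those with no $A_5$, but with either $H_3$ or a connected spherical subdiagram of rank four.

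\subsection*{Conventions}
The vertex set of $\Gamma$ is $S$, the labels are $m_{st}$, and subdiagrams are always full. For $T\subseteq S$ we write $W_T$, $A_T$ and $A_T^+$ for the associated Coxeter group, Artin group and Artin monoid, and call $T$ spherical if $W_T$ is finite. Subcomplexes carry their own path metrics. Our complexes have finitely many isometry types of cells, or are Euclidean cones on such complexes, so they are complete geodesic spaces \cite[I.5, I.7]{BH}. We repeatedly use that two points of a $\CAT(0)$ space are joined by only one local geodesic \cite[II.1.4]{BH}.

\section{Cones and Local Structure}

This section fixes notation, and reduces all local questions about $D^+\subseteq D$ to spherical type.

\subsection{Positive Cosets}
The monoid $A^+$ embeds in $A$ \cite{Paris}, and each $A_T$ embeds in $A$ \cite{vdL}. We use the following facts from \cite{BS,Deligne}. The monoid $A^+$ is cancellative. Finitely many elements with a common left (respectively right) multiple have a least one, and it lies in $A_T^+$ if the given elements do. Each $w\in W_S$ has a positive lift $\lift{w}\in A^+$, obtained from any reduced expression. If $T$ is spherical, with longest element $w_T$, then $\Delta_T=\lift{w_T}$ is the least common multiple of $T$, conjugation by $\Delta_T$ permutes $T$, and every element of $A_T$ has the form $cd^{-1}$ with $c,d\in A_T^+$. Note also that all positive words for a given element involve the same set of letters.

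The following underlies the construction in \cite{BCM}. We include the short proof.

\begin{lem}\label{cosets}
Let $T$ be spherical and $a\in A^+$. Then $aA_T\cap A^+=a_0A_T^+$ for a unique $a_0\in A^+$, and no element of $T$ is a right divisor of $a_0$. In particular $A_T\cap A^+=A_T^+$.
\end{lem}
\begin{proof}
The right divisors of $a$ that lie in $A_T^+$ have a least common left multiple $a_1$, which is again such a divisor. Write $a=a_0a_1$, so that $a_0$ has no right divisor in $T$. For $c\in A_T^+$, the greatest right divisor of $a_0c$ in $A_T^+$ has the form $c'c$. By cancellation $c'$ is a right divisor of $a_0$, so $c'=1$. Hence $a_0$ is unchanged when $a$ is multiplied on the right by an element of $A_T^+$. If $b\in aA_T$ is positive, then $ac=bd$ for some $c,d\in A_T^+$, and so $b_0=a_0$. Finally, $a_0$ is the unique shortest element of $a_0A_T^+$.
\end{proof}

\subsection{Deligne Cones}
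Let $T$ be spherical. Write $V_T$ for the Euclidean space with basis of unit vectors $\alpha_s$ for $s\in T$, where $(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$, and write $\omega_s$ for the dual basis. The fundamental chamber of $W_T$ is
\[
C_T=\{x\in V_T\mid (x,\alpha_s)\geq 0\text{ for all }s\in T\}.
\]
For $x\in C_T$ set $T(x)=\{s\in T\mid (x,\alpha_s)=0\}$. The \emph{Deligne cone} is
\[
X_T=(A_T\times C_T)/\!\sim,\qquad (g,x)\sim(h,x)\iff g^{-1}h\in A_{T(x)},
\]
with its path metric. We write $[g,x]$ for its points, and $X_T^+$ for the image of $A_T^+\times C_T$. These two spaces are the Euclidean cones on their unit spheres $\Sigma_T$ and $\Sigma_T^+$. If $T$ has connected components $T_i$, then $X_T=\prod X_{T_i}$ and $X_T^+=\prod X_{T_i}^+$.

\begin{lem}\label{apartment}
The rule $\iota(wx)=[\lift{w},x]$, for $w\in W_T$ and $x\in C_T$, defines an isometric embedding $\iota\colon V_T\to X_T$ with image in $X_T^+$. If $s\in T$ fixes $y\in V_T$, then $s$ fixes $\iota(y)$.
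\end{lem}
\begin{proof}
The point $wx$ determines both $x$ and the coset $wW_{T(x)}$. If $w'$ is the shortest element of this coset, then $\lift{w}\in\lift{w'}A_{T(x)}$, so $\iota$ is well defined. Both $\iota$ and its left inverse $[g,x]\mapsto gx$ are isometric on chambers, hence $1$-Lipschitz, so $\iota$ is an isometric embedding. If $sy=y$, we can write $y=wx$ with $\ell(sw)>\ell(w)$. Then $\iota(y)=\iota(swx)=[s\lift{w},x]=s\iota(y)$.
\end{proof}

\subsection{The Moussong Metric}
For spherical $T$, set $\rho_T=\sum_{s\in T}\omega_s$ and
\[
K_T=\{x\in C_T\mid (x,\omega_s)\leq(\rho_T,\omega_s)\text{ for all }s\in T\}.
\]
This is a combinatorial cube, in which the facets $(x,\alpha_s)=0$ and $(x,\omega_s)=(\rho_T,\omega_s)$ are opposite. For $U\subseteq T$, orthogonal projection to $V_U$ identifies the face $K_T\cap(\rho_T+V_U)$ with $K_U$. Gluing all the $K_T$ along these faces gives the fundamental domain $K$. For $x\in K_T$, the set $T(x)$ depends only on the image of $x$ in $K$, and we denote it by $S(x)$. Then, following \cite{CD},
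\[
D=(A\times K)/\!\sim,\qquad (g,x)\sim(h,x)\iff g^{-1}h\in A_{S(x)},
\]
and $D^+$ is the image of $A^+\times K$. The same construction for $W_S$ gives the Davis complex, which is $\CAT(0)$ by Moussong's theorem \cite{Moussong}.

\begin{lem}\label{local}
Let $z=[a,x]\in D^+$, and set $T=S(x)$. There is a $\CAT(0)$ cone $Z$ such that the inclusion $D^+\subseteq D$ near $z$ is isometric to the inclusion $X_T^+\times Z\subseteq X_T\times Z$ near the apex. Every spherical $T$ occurs for some $z$.

Similarly, if $U$ is spherical, then near $[a,x]\in X_U^+$ the inclusion $X_U^+\subseteq X_U$ has this form with $T=U(x)$, and with $Z$ a Euclidean space.
\end{lem}
\begin{proof}
Suppose that $x\in K_U$. The facets through $x$ have normals $\alpha_s$ for $s\in T$, together with some $\omega_s$ for $s\in U\setminus T$. The latter are orthogonal to $V_T$, so the tangent cone of $K_U$ at $x$ splits off $C_T$ as an orthogonal factor. These splittings are compatible with the gluing, so near $x$ the space $K$ is $C_T\times Z$ for some cone $Z$. The Davis complex is then locally $V_T\times Z$, and hence $Z$ is $\CAT(0)$.

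We may take $a$ to be positive. The translates of $K$ containing $z$ are indexed by $aA_T$, and by Lemma~\ref{cosets} the positive ones are indexed by $a_0A_T^+$. Translating by $a_0^{-1}$ gives the first statement. The origin of $K_T$ has $S(x)=T$, which gives the second. The argument for $X_U$ is the same.
\end{proof}

Since cones can be rescaled, it follows that $D^+\to D$ is a local isometric embedding if and only if every $X_T^+\to X_T$ is an isometric embedding. Likewise, $D^+$ is locally $\CAT(0)$ if and only if every $X_T^+$ is $\CAT(0)$.

\section{Rank Two}

In this section $T=\{s,t\}$, with $3\leq m=m_{st}<\infty$ and $\Delta=\Delta_T$, except in Corollary~\ref{away from apex}. The sphere $\Sigma_T$ is a graph. Its edges have length $\pi/m$ and are indexed by $g\in A_T$, and the edge $g$ has vertices $g\langle s\rangle$ and $g\langle t\rangle$.

For a letter $r\in T$, write $\bar r$ for the other letter. A \emph{syllable} of a freely reduced word is a maximal power of one letter, and a \emph{block} is a maximal subword whose letters alternate and have the same sign. Call a word \emph{$\Delta$-free} if all its blocks have length less than $m$. No relation applies to a positive $\Delta$-free word, so it is not divisible by $\Delta$. The next lemma is an instance of the usual computation of dihedral Garside normal forms; compare \cite{MM}.

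\begin{lem}\label{not positive}
Suppose that $s$ is not a right divisor of $a\in A_T^+$, and that $w$ is a freely reduced $\Delta$-free word beginning with $s^{-1}$. Then $aw\notin A_T^+$.
\end{lem}
\begin{proof}
Consider expressions $x\Delta^{-k}$, where $x$ is a positive $\Delta$-free word. Say that such an expression has \emph{state} $r$ if $x$ is empty or ends in the letter $\Delta^{-k}r\Delta^k$. Given an expression with state $r$, we multiply on the right by a block $b$ of length less than $m$, in two cases.

First, suppose that $b$ is positive, begins with $r$ and ends with $q$. The product is $x(\Delta^{-k}b\Delta^k)\Delta^{-k}$. If $x$ is nonempty then a letter is repeated at the junction, so the positive part is still $\Delta$-free. The new state is $q$, and $k$ is unchanged.

Second, suppose that $b$ is negative, begins with $\bar r^{-1}$ and ends with $\bar q^{-1}$. Then $b=y\Delta^{-1}=\Delta^{-1}y'$, where $y$ and $y'$ are positive alternating words of length $m-|b|$, such that $y$ begins with $r$ and $y'$ ends with $q$. As before the positive part remains $\Delta$-free. The new state is $q$, and $k$ increases by one.

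In both cases, a block following $b$ in a freely reduced word begins with $q$ or with $\bar q^{-1}$, so one of the two cases applies again. By hypothesis $a$ is $\Delta$-free and has state $t$, so the second case applies to the first block of $w$. By induction $aw=x\Delta^{-k}$ with $k\geq1$ and $x$ not divisible by $\Delta$. Thus $aw$ is not positive.
\end{proof}

\begin{prop}\label{rank two}
With notation as above, the following hold.
\begin{enumerate}
\item\label{rank two 1} The inclusion $X_T^+\to X_T$ is an isometric embedding.
\item\label{rank two 2} In $\Sigma_T$, every point of the edge $1$ has distance at least $\pi$ from every point of the edge $\Delta^2$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) It suffices to show that a shortest path in $\Sigma_T$ of length less than $\pi$, with endpoints in $\Sigma_T^+$, lies in $\Sigma_T^+$. If not, it contains a subpath made of non-positive edges $g_1,\ldots,g_k$, where $1\leq k<m$, whose two end vertices lie in $\Sigma_T^+$. Say the first vertex is $a\langle s\rangle$. By Lemma~\ref{cosets} we may take $a$ positive, with $s$ not a right divisor of $a$. Let $b$ be a positive edge at the last vertex.

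The sequence $a,g_1,\ldots,g_k,b$ expresses $a^{-1}b$ as a freely reduced word $w$ with $k+1\leq m$ syllables. Since $g_1$ and $g_k$ are not positive, the first syllable is a negative power of $s$ and the last syllable is positive. Both signs occur, so $w$ is $\Delta$-free. This contradicts Lemma~\ref{not positive}.

(2) A path of fewer than $m$ edges from a vertex of $1$ to a vertex of $\Delta^2$ would express $\Delta^2$ as a freely reduced word $w$ with at most $m$ syllables. If both signs occur then $w$ is $\Delta$-free, and splitting it before the first negative letter contradicts Lemma~\ref{not positive}. Hence $w$ is positive, and so it has an alternating subword of length $m$. This subword meets every syllable, so $w=r^i\Delta q^j$ for some letters $r,q$ and some $i,j\geq 0$. Cancelling $\Delta$ writes $\Delta$ as a positive word with at most two syllables, which is impossible since $m\geq3$.
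\end{proof}

\begin{cor}\label{away from apex}
Let $T$ be spherical.
\begin{enumerate}
\item\label{away 1} If all components of $T$ have rank at most two, then $X_T^+\to X_T$ is an isometric embedding.
\item\label{away 2} If $T$ has rank three, then $X_T^+\to X_T$ is a local isometric embedding away from the apex.
\end{enumerate}
\end{cor}
\begin{proof}
In rank one both spaces are unions of rays from the apex, so (1) follows from Proposition~\ref{rank two}\eqref{rank two 1} by taking products. Part (2) follows from (1) and Lemma~\ref{local}.
\end{proof}

\section{Gluing Apartments Along Full Twists}\label{twist section}

Throughout this section $T$ is connected and spherical, and $v\in T$ is a vertex such that all components $L_1,\ldots,L_k$ of $L=T\setminus\{v\}$ have rank two. We will apply this to an end vertex in rank three, and to the middle vertex of $A_5$. Write $X=X_T$ and $X^+=X_T^+$, and consider the translate
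\[
Y=vX^+\subseteq X^+.
\]

\subsection{The Construction}
There is an orthogonal decomposition $V_T=\bR\omega_v\oplus\bigoplus_iV_{L_i}$, in which
\begin{equation}\label{alpha}
\alpha_v=\frac{\omega_v}{|\omega_v|^2}-\sum_i\nu_i\qquad\text{with }\nu_i\in V_{L_i}.
\end{equation}
The chamber $C_{L_i}$ is a sector of angle $\pi/m_i$, where $m_i$ is the label of $L_i$. The diagram of $T$ is a tree, so $v$ is joined to exactly one vertex of $L_i$. Hence $\nu_i$ spans a boundary ray of $C_{L_i}$, and so does $\nu_i^*=-w_{L_i}\nu_i$.

Let $e_i=\nu_i/|\nu_i|$, and let $f_i$ be the unit vector on the boundary ray of $C_{L_i}$ that does not contain $\nu_i^*$. For $r\in\bR$, set
\[
y_i(r)=\begin{cases} re_i&\text{if }r\geq0,\\ -rf_i&\text{if }r<0,\end{cases}
\qquad
\varphi_i(r)=\begin{cases} b_ir&\text{if }r\geq0,\\ b_ic_ir&\text{if }r<0,\end{cases}
\]
where $b_i=|\omega_v||\nu_i|$ and $c_i=\cos(\pi/m_i)$. Note that $0<c_i<1$.

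Given $(\tau,r_1,\ldots,r_k)\in\bR^{1+k}$, put
\begin{equation}\label{x and J}
x=\tau\frac{\omega_v}{|\omega_v|}+\sum_iy_i(r_i),\qquad J=\bigcup_{r_i<0}L_i.
\end{equation}
The point $x$ lies in the wedge $Q=\{x\in V_T\mid (x,\alpha_s)\geq0\text{ for all }s\in L\}$. Define
\[
\Psi\colon\bR^{1+k}\to X^+,\qquad \Psi(\tau,r_1,\ldots,r_k)=\Delta_J^2\cdot\iota(x).
\]
The elements $\Delta_{L_i}$ commute, and if $r_i=0$ then $\Delta_{L_i}$ fixes $\iota(x)$ by Lemma~\ref{apartment}. Thus on each closed region where the signs of the $r_i$ are fixed, $\Psi$ is the composition of a linear isometric embedding, the map $\iota$, and a translation by an element of $A_T^+$. In particular $\Psi$ is continuous, and it preserves lengths of paths and distances to the apex.

\subsection{Positivity and Geodesics}
The following is the main technical result.

\begin{prop}\label{key}
With notation as above, the following hold.
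\begin{enumerate}
\item\label{key 1} If $\tau\leq\sum_i\varphi_i(r_i)$, then $\Psi(\tau,r_1,\ldots,r_k)\in Y$.
\item\label{key 2} If $\tau>0$, then $\Psi(\tau,0,\ldots,0)\notin Y$.
\item\label{key 3} If $\tau>0$, then $\Psi$ is an isometric embedding into $X$ near $(\tau,0,\ldots,0)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Take $x$ and $J$ as in \eqref{x and J}, and consider the root $\beta=w_J\alpha_v$. It is obtained from \eqref{alpha} by replacing $-\nu_i$ with $\nu_i^*$ whenever $r_i<0$. Since $(e_i,\nu_i)=|\nu_i|$ and $(f_i,\nu_i^*)=c_i|\nu_i|$, we have
\[
|\omega_v|\,(x,\beta)=\tau-\sum_i\varphi_i(r_i)\leq0.
\]
The convex cone $\{y\in Q\mid(y,\beta)\leq0\}$ is bounded by reflecting hyperplanes. It has nonempty interior, since $Q$ is invariant under translation by $\bR\omega_v$ and $(\omega_v,\beta)=1$. It is therefore a union of chambers, and we choose one of these, say $wC_T$, that contains $x$.

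As $wC_T\subseteq Q$, the element $w$ is shortest in $W_Lw$, and so $\lift{w_Jw}=\Delta_J\lift{w}$. The chamber $w_JwC_T$ lies on the negative side of $\alpha_s$ for every $s$ in $J'=J\cup\{v\}$. Hence each $s\in J'$ is a left divisor of $\lift{w_Jw}$, and so $\lift{w_Jw}=\Delta_{J'}d$ for some $d\in A_T^+$. It follows that
\[
\Delta_J^2\,\lift{w}=\Delta_J\Delta_{J'}d=\Delta_{J'}\bigl(\Delta_{J'}^{-1}\Delta_J\Delta_{J'}\bigr)d.
\]
The bracketed element is positive, and $v$ is a left divisor of $\Delta_{J'}$, so $\Delta_J^2\lift{w}\in vA_T^+$. The point $\Delta_J^2\iota(x)$ lies in the chamber indexed by this element, and hence in $Y$.

(2) This point is $[1,x]$ with $T(x)=L$, so it lies in $Y$ only if $A_L$ meets $vA_T^+$. But by Lemma~\ref{cosets} the positive elements of $A_L$ do not involve the letter $v$.

(3) Near a positive multiple of $\omega_v$, the wedge $Q$ coincides with $C_T$, and $\iota(x)=[1,x]$. Near the image point, $X$ is the product $\bR\times\prod_iX_{L_i}$. In these coordinates $\Psi$ is the product of the identity of $\bR$ with the maps
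\[
\bR\to X_{L_i},\qquad r\mapsto\begin{cases}[1,re_i]&\text{if }r\geq0,\\ [\Delta_{L_i}^2,-rf_i]&\text{if }r<0.\end{cases}
\]
By Proposition~\ref{rank two}\eqref{rank two 2}, the directions of the two rays are at distance at least $\pi$ in $\Sigma_{L_i}$. Each of these maps is thus a geodesic line, and the statement follows.
\end{proof}

Now consider the two points
\begin{equation}\label{p and q}
p=\Bigl(\sum_ib_i,\,1,\ldots,1\Bigr),\qquad q=\Bigl(-\sum_ib_ic_i,\,-1,\ldots,-1\Bigr)
\end{equation}
on the hypersurface $\tau=\sum_i\varphi_i(r_i)$, and let $\gamma$ be the image under $\Psi$ of the straight segment between them.

\begin{cor}\label{gamma}
The path $\gamma$ is a local geodesic of both $X$ and $X^+$. Its endpoints lie in $Y$, but it is not contained in $Y$.
\end{cor}
\begin{proof}
The midpoint of the segment is $(\tau,0,\ldots,0)$ with $\tau=\frac12\sum_ib_i(1-c_i)>0$. On each half of the segment the signs of the $r_i$ are constant, so each half maps to a geodesic of $X$. Together with Proposition~\ref{key}\eqref{key 3}, this shows that $\gamma$ is a local geodesic of $X$. It lies in $X^+$, where distances are no smaller, so it is a local geodesic there too. The remaining statements are parts \eqref{key 1} and \eqref{key 2} of Proposition~\ref{key}.
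\end{proof}

\begin{exa}
In type $A_3$ we have $b_1=1/\sqrt2$ and $c_1=1/2$. The projection of $\gamma$ to $\Sigma_T$ has length
\[
\arccos(1/\sqrt3)+\arccos(-1/3)\approx164.2^\circ.
\]
\end{exa}

\section{Convexity and Curvature}

\subsection{Convexity}
We first apply Section~\ref{twist section} in rank three.

\begin{prop}\label{rank three}
Suppose that $T$ has type $A_3$, $B_3$ or $H_3$.
\begin{enumerate}
\item\label{rank three 1} Some local geodesic of $X_T$ has its endpoints in $X_T^+$, but is not contained in $X_T^+$.
\item\label{rank three 2} If either $X_T$ or $X_T^+$ is $\CAT(0)$, then $X_T^+\to X_T$ is not an isometric embedding.
\end{enumerate}
\end{prop}
\begin{proof}
Let $v$ be an end vertex of $T$, and take $\gamma$ from Corollary~\ref{gamma}. The path $v^{-1}\gamma$ proves (1).

For (2), suppose that the inclusion is isometric. Then so is $Y\to X_T$. A geodesic $\gamma'$ of $Y$ between the endpoints of $\gamma$ is therefore a geodesic of $X_T$, and also of $X_T^+$. If one of these two spaces is $\CAT(0)$, then $\gamma=\gamma'$. This is a contradiction, since $\gamma$ is not contained in $Y$.
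\end{proof}

\begin{thm}\label{convex main}
Conditions \textup{(1)--(4)} of Theorem~\ref{convex intro} are equivalent. If $\Gamma$ has a subdiagram of type $A_3$ or $B_3$, then $D^+\to D$ is not a local isometric embedding.
\end{thm}
\begin{proof}
Assume (1). A connected spherical diagram of rank at least three contains $A_3$, $B_3$ or $H_3$, so the components of every spherical $T$ have rank at most two. In other words $A$ is locally reducible, and so $D$ is $\CAT(0)$ by \cite[3.2]{C00}. By Lemma~\ref{local} and Corollary~\ref{away from apex}\eqref{away 1}, the inclusion $D^+\to D$ is a local isometric embedding. The complex $D^+$ is connected, since $aK$ meets $asK$ for all $s\in S$. A local isometric embedding of a complete connected length space into a $\CAT(0)$ space is an isometric embedding \cite[II.4.14]{BH}. Hence $D^+$ is convex, which gives (2).

It is clear that (2) implies both (3) and (4).

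Conversely, suppose that $T\subseteq S$ has type $A_3$, $B_3$ or $H_3$. Rescale the local geodesic in Proposition~\ref{rank three}\eqref{rank three 1} so that it is close to the apex. By Lemma~\ref{local} it then gives a local geodesic of $D$ violating (3). If (4) held, then by Lemma~\ref{local} the cone $X_T^+$ would be $\CAT(0)$ and isometrically embedded in $X_T$, contrary to Proposition~\ref{rank three}\eqref{rank three 2}. Thus each of (3) and (4) implies (1).

Finally, $X_T$ is $\CAT(0)$ in type $A_3$ by \cite{C04}, and in type $B_3$ by \cite{GH}. The last statement therefore follows from Proposition~\ref{rank three}\eqref{rank three 2} and Lemma~\ref{local}.
\end{proof}

\subsection{A Fixed Point Set}
For the remainder of this section $T$ has type $A_5$, with vertices $s_1,u_1,v,u_2,s_2$ in this order, and $L_i=\{u_i,s_i\}$. The diagram involution $\sigma$ acts isometrically on $X$, $X^+$ and $Y$, by $\sigma[g,x]=[\sigma g,\sigma x]$. Write $\Fix$ for its fixed point set in $X^+$.

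Let $T'=\{v,u,s\}$ be the diagram of type $B_3$ with $m_{vu}=4$ and $m_{us}=3$. By \cite{Michel,Crisp}, the assignment
\[
v\mapsto v,\qquad u\mapsto u_1u_2,\qquad s\mapsto s_1s_2
\]
defines an isomorphism $j$ from $A_{T'}^+$ onto the submonoid of $\sigma$-fixed elements of $A_T^+$. The $\sigma$-fixed part of $C_T$ is a simplicial cone with inward unit normals
\[
\alpha_v,\qquad (\alpha_{u_1}+\alpha_{u_2})/\sqrt2,\qquad (\alpha_{s_1}+\alpha_{s_2})/\sqrt2.
\]
These have the inner products of the simple roots of $T'$, so we identify this cone with $C_{T'}$. The following is a monoid version of the description of fixed point sets in \cite{Crisp}.

\begin{lem}\label{fixed}
The map $[a,x]\mapsto[j(a),x]$ is an isometry $X_{T'}^+\to\Fix$ for the path metrics, and it takes $vX_{T'}^+$ onto $Y\cap\Fix$.
\end{lem}
\begin{proof}
Let $x\in C_{T'}$, and set $U=T(x)$ and $U'=T'(x)$. If $a,b\in A_{T'}^+$ lie in the same coset of $A_{U'}$, then they both lie in $a_0A_{U'}^+$ by Lemma~\ref{cosets}. Hence $j(a)$ and $j(b)$ lie in the same coset of $A_U$, and the map is well defined.

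If $[g,x]\in X^+$ is fixed, then $\sigma x=x$ and the coset $gA_U$ is $\sigma$-stable. Its shortest positive element $g_0$ is unique, so it is $\sigma$-fixed and lies in the image of $j$. This proves surjectivity. If $j(a)$ and $j(b)$ both lie in this coset, then $j(a)=g_0c$ and $j(b)=g_0d$, where $c,d\in A_U^+$ are $\sigma$-fixed by cancellation. The preimages of $c$ and $d$ under $j$ involve only letters of $U'$, so $a^{-1}b\in A_{U'}$. This proves injectivity.

The map is thus a bijection onto a subcomplex of the barycentric subdivision, and it is isometric on each chamber, so it identifies the path metrics. The last statement holds since translation by $v$ commutes with $\sigma$.
\end{proof}

\subsection{Failure of Non-Positive Curvature}
We now show that the endpoints of $\gamma$ are close together inside $Y$, by using a path that breaks the symmetry.

\begin{lem}\label{short}
In type $A_5$, no geodesic of $Y$ from $\Psi(p)$ to $\Psi(q)$ passes through the apex.
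\end{lem}
\begin{proof}
Here $|\omega_v|^2=3$ and $|\nu_i|^2=1/3$, so $b_i=1$ and $c_i=1/2$. By \eqref{p and q}, $p=(2,1,1)$ and $q=(-1,-1,-1)$. Consider the polygonal path with vertices
\[
(2,1,1),\qquad(1,0,1),\qquad(-1,-2,0),\qquad(-1,-1,-1).
\]
Each vertex satisfies $\tau=\varphi_1(r_1)+\varphi_2(r_2)$. Neither $r_1$ nor $r_2$ changes sign within a segment, so this equation holds along the whole path. By Proposition~\ref{key}\eqref{key 1}, its image under $\Psi$ lies in $Y$. The radial projection of this image to the unit sphere of $Y$ has length
\[
\arccos\frac{\sqrt3}{2}+\arccos\frac{-1}{\sqrt{10}}+\arccos\sqrt{\frac35}\ <\ 30^\circ+109^\circ+40^\circ\ <\ 180^\circ.
\]
Hence the distance in $Y$ from $\Psi(p)$ to $\Psi(q)$ is less than $|p|+|q|$, whereas any path through the apex has length at least $|p|+|q|$.
\end{proof}

\begin{thm}\label{CAT main}
In type $A_5$, the cone $X_T^+$ is not $\CAT(0)$. Consequently, if $\Gamma$ has a subdiagram of type $A_5$, then $D^+$ is not locally $\CAT(0)$.
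\end{thm}
\begin{proof}
Suppose that $X^+$ is $\CAT(0)$. Then so is its translate $Y$, and we let $\gamma'$ be the geodesic of $Y$ from $\Psi(p)$ to $\Psi(q)$. By construction $\sigma\Psi(\tau,r_1,r_2)=\Psi(\tau,r_2,r_1)$, so $\sigma$ fixes both endpoints. By uniqueness of geodesics it fixes $\gamma'$ pointwise.

By Lemma~\ref{fixed} we may thus view $\gamma'$ as a geodesic of $vX_{T'}^+$, and by Lemma~\ref{short} it avoids the apex. Since $T'$ has rank three, Corollary~\ref{away from apex}\eqref{away 2}, translated by $v$, shows that $\gamma'$ is a local geodesic of $X_{T'}$. It is therefore a local geodesic of the intermediate space $X_{T'}^+\cong\Fix$.

The fixed point set of an isometry of a $\CAT(0)$ space is convex, so $\gamma'$ is a local geodesic of $X^+$. By Corollary~\ref{gamma} so is $\gamma$, and it has the same endpoints. Hence $\gamma=\gamma'$, which is impossible since $\gamma$ is not contained in $Y$. The statement about $D^+$ follows from Lemma~\ref{local}.
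\end{proof}

\section{Corollaries}

It remains to prove the three corollaries from the introduction.

\begin{cor}\label{rank three cor}
Suppose that every connected spherical subdiagram of $\Gamma$ has rank at most two, or has type $A_3$ or $B_3$. Then $D^+$ is $\CAT(0)$. It is convex in $D$ if and only if neither $A_3$ nor $B_3$ occurs.
\end{cor}
\begin{proof}
Let $T$ be connected and spherical. Then $X_T$ is $\CAT(0)$ by \cite{CD,C04,GH}, or equivalently $\Sigma_T$ is $\CAT(1)$ \cite[II.3.14]{BH}. If $T$ has rank at most two, then $X_T^+$ is $\CAT(0)$ by Corollary~\ref{away from apex}\eqref{away 1}.

If $T$ has rank three, then $\Sigma_T^+\to\Sigma_T$ is a local isometric embedding by Corollary~\ref{away from apex}\eqref{away 2}. Thus $\Sigma_T^+$ is locally $\CAT(1)$. Any isometrically embedded circle in $\Sigma_T^+$ is a closed local geodesic of $\Sigma_T$, and so has length at least $2\pi$. By \cite[II.5.4]{BH}, $\Sigma_T^+$ is $\CAT(1)$, so again $X_T^+$ is $\CAT(0)$.

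Taking products and applying Lemma~\ref{local}, we see that $D^+$ is locally $\CAT(0)$. It is contractible by \cite{BCM}, hence $\CAT(0)$ by the Cartan--Hadamard theorem \cite[II.4.1]{BH}. A convex subcomplex is isometrically embedded, so the last statement follows from Theorem~\ref{convex main}.
\end{proof}

\begin{cor}\label{braid cor}
For the braid monoid on $n$ strands, $D^+\to D$ is a local isometric embedding if and only if $n\leq3$. The complex $D^+$ is $\CAT(0)$ for $n\leq4$, and is not $\CAT(0)$ for $n\geq6$.
\end{cor}
\begin{proof}
The diagram has type $A_{n-1}$. Apply Theorem~\ref{convex main}, Corollary~\ref{rank three cor} and Theorem~\ref{CAT main} respectively.
\end{proof}

Recall that the Garside order on $A_T$ is given by $g\preccurlyeq h$ if and only if $g^{-1}h\in A_T^+$.

\begin{cor}\label{interval cor}
Let $T$ have type $A_3$ or $B_3$, let $v$ be an end vertex, and set $L=T\setminus\{v\}$. Then the union of the chambers indexed by $\{g\mid v\preccurlyeq g\preccurlyeq\Delta_L\Delta_T\}$ is not convex in $X_T$.
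\end{cor}
\begin{proof}
The point $\Psi(p)$ lies on the common wall of the chambers $1$ and $v$. For the point $q$, the proof of Proposition~\ref{key}\eqref{key 1} has $J=L$ and $J'=T$. Hence $w_Jw=w_T$, so $\Psi(q)$ lies in the chamber $\Delta_L\Delta_T$, and $v\preccurlyeq\Delta_L\Delta_T$. The given union therefore contains both endpoints of $\gamma$, and it is contained in $Y$. Since $X_T$ is $\CAT(0)$, the path $\gamma$ is the geodesic between these points, and by Corollary~\ref{gamma} it leaves $Y$.
\end{proof}

\end{document}
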